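\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tl}{\tilde{\ell}}

\begin{document}
\title[Biharmonic conformal immersions of surfaces into $\R^3$]{The classification of biharmonic conformal immersions of surfaces into $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We answer Ou's question of which surfaces can be biharmonically conformally immersed into $\R^3$. We first prove that a non-minimal surface with this property is isothermic. We then show that, locally on a dense open set, it belongs to one of three explicit families: cylinders, surfaces of revolution, and a new family described in elliptic coordinates. The last family contains complete strictly convex surfaces without rotational symmetry. As an application, every biharmonic conformal immersion of a complete Riemannian surface into $\R^3$ is harmonic.}
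\end{quote}

\section{Biharmonic conformal immersions}

We work in the smooth category, and all surfaces are connected.

A map $x:(M,\bar g)\longrightarrow\R^n$ has tension field $\tau=\Delta_{\bar g}x$. It is {\bf biharmonic} if it is critical for $\int|\tau|^2\,{\rm d}v_{\bar g}$ under compactly supported variations, which means that $\Delta_{\bar g}\tau=0$. It is {\bf proper biharmonic} if, in addition, $\tau\not\equiv0$.

Let $x:(M^2,\bar g)\longrightarrow\R^3$ be a conformal immersion, with induced metric $g=\lambda^2\bar g$. It is harmonic exactly when it is minimal, whatever $\lambda$ is. Biharmonicity does depend on $\lambda$, and one says that a surface in $\R^3$ {\bf can be biharmonically conformally immersed} if it becomes biharmonic for some positive function $\lambda$. Equivalently, it is an $f$-biharmonic surface with $f=\lambda^2$ \cite{Ou3}. In \cite{Ou4}, Ou asked which surfaces of $\R^3$ have this property.

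Earlier work on this question may be summarized as follows (see also the survey \cite{Ou6}).
\begin{itemize}
\item[1.] {\em Isometric immersions}: If $\lambda$ is constant, the surface is minimal, by theorems of Jiang \cite{Ji} and Chen--Ishikawa \cite{CI}. This is the first case of Chen's conjecture \cite{Ch}. The conjecture has recently been proved for hypersurfaces by Wang \cite{Wa1} and Fu--Hong--Yang \cite{FHY}, and for surfaces of any codimension by Wang \cite{Wa2}.
\item[2.] {\em Constant mean curvature}: Circular cylinders admit proper biharmonic conformal immersions \cite{Ou1}, and no other surfaces of constant mean curvature do \cite{Ou4}.
\item[3.] {\em Rotational and developable surfaces}: For surfaces of revolution the problem was reduced in \cite{Ou4} to a system of nonlinear ordinary differential equations. Wang and Qin \cite{WQ} classified the developable solutions, all of which are cylinders.
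\item[4.] {\em Complete domains}: If $\bar g$ is complete and both $\lambda^2$ and $|\tau|^2$ are integrable, a biharmonic conformal immersion is harmonic \cite{NUG}, \cite{Ou4}. Other results under additional hypotheses appear in \cite{Ou4} and \cite{Ou5}.
\item[5.] {\em Other targets and dimensions}: See \cite{WC} for conformally flat targets and \cite{MO} for conformal hypersurfaces.
\end{itemize}

This paper answers the question with no assumption on the surface or on $\lambda$. In Section 2 we restate it as the problem of finding the surfaces with a harmonic normal vector field, and we derive an equation that involves this field alone. In Section 3 we study that equation along a complex curve where the field has length zero, and deduce that the surface is isothermic. Section 4 contains the classification, Theorem \ref{Main}. In Section 5 we use it to remove both integrability conditions from item 4 for the target $\R^3$ (Theorem \ref{Complete}).

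\section{The equations of harmonic normal fields}

Let $x:M^2\longrightarrow\R^3$ be an immersion with local unit normal $\xi$. Write $A=-{\rm d}\xi$ for the shape operator, $\kappa_1,\kappa_2$ for the principal curvatures, $H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$. The operators $\Delta$ and $\grad$ refer to the induced metric $g$. A {\bf harmonic normal field} is a normal vector field $N=\rho\xi$ whose three Cartesian components are harmonic functions.

The following proposition is a reformulation of Ou's equations \cite{Ou1}, \cite{Ou4}.

\begin{proposition}\label{Basic}
The conformal immersion $x:(M,\lambda^{-2}g)\longrightarrow\R^3$ is biharmonic if and only if $\tau=2\lambda^2H\xi$ is a harmonic normal field. A normal field $\rho\xi$ is harmonic if and only if
\begin{equation}\label{HN}
\begin{cases}
\Delta\rho=|A|^2\rho,\\
A(\grad\rho)+\rho\grad H=0.
\end{cases}
\end{equation}
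\end{proposition}
\begin{proof}
The first statement follows from $\Delta_{\bar g}=\lambda^2\Delta$ and $\Delta x=2H\xi$. For the second we use $\Delta\xi=-|A|^2\xi-2\grad H$ (see, e.g., the proof of Theorem 2.1 in \cite{Ou2}), which gives
\[
\Delta(\rho\xi)=(\Delta\rho-|A|^2\rho)\,\xi-2\big(A(\grad\rho)+\rho\grad H\big).\qedhere
\]
\end{proof}

Let $z$ be a complex isothermal coordinate, compatible with the orientation given by $\xi$. On a disc, a harmonic normal field is $N=h(z)+k(\bar z)$, where $h$ is a holomorphic curve in $\C^3$ and $k(w)=\overline{h(\bar w)}$. We shall treat $z$ and $w=\bar z$ as independent variables. The dot and cross products are extended complex bilinearly to $\C^3$, and a vector $v$ is {\em null} if $v\cdot v=0$.

For any two holomorphic curves $h(z)$ and $k(w)$, conjugate or not, put
\begin{gather*}
N=h(z)+k(w),\qquad V=N\cdot N,\\
E=(N\times h')\cdot(N\times h'),\quad D=\det(N,h',h''),\quad P=\det(N,h',h'\times h'').
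\end{gather*}
Define $\tE,\tD,\tP$ in the same way, with $k',k''$ in place of $h',h''$. Where $VE\tE\ne0$, set
\[
I=\partial_z\partial_w\log(\tE/E).
\]
Choose a square root $\rho$ of $V$. The two null lines in $N^\perp$ are spanned by vectors $\ell,\tl$ with $N\times\ell=i\rho\ell$ and $N\times\tl=-i\rho\tl$.

\begin{lemma}\label{Forms}
On an open set where $VE\tE\neq0$, the following three equations are equivalent:
\begin{gather}
\partial_z\Big(\frac{k''\cdot\ell}{k'\cdot\ell}\Big)=\partial_w\Big(\frac{h''\cdot\tl}{h'\cdot\tl}\Big),\label{F1}\\
I=2iJ,\quad\text{where}\quad J=\partial_z(\rho\tD/\tE)+\partial_w(\rho D/E),\label{F2}\\
\tE^2\,(iP-D\rho_z)=E^2\,(i\tP+\tD\rho_w).\label{F3}
\end{gather}
These equations, and also the equation $I=0$, are invariant under separate reparametrizations of $h$ and $k$.
\end{lemma}
\begin{proof}
In an oriented orthonormal basis $e_1,e_2,N/\rho$ of $\C^3$ we may take $\ell=e_1-ie_2$ and $\tl=e_1+ie_2$. This gives
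\begin{equation}\label{EE}
E=\frac{2V(h'\cdot\ell)(h'\cdot\tl)}{\ell\cdot\tl},\qquad
\tE=\frac{2V(k'\cdot\ell)(k'\cdot\tl)}{\ell\cdot\tl},
\end{equation}
and, for every $v\in\C^3$,
\begin{equation}\label{Ratio}
\begin{aligned}
\frac{v\cdot\ell}{k'\cdot\ell}&=\frac{(N\times k')\cdot(N\times v)-i\rho\det(N,k',v)}{\tE},\\
\frac{v\cdot\tl}{h'\cdot\tl}&=\frac{(N\times h')\cdot(N\times v)+i\rho\det(N,h',v)}{E}.
\end{aligned}
\end{equation}
The two quotients in (\ref{F1}) are therefore $\tE_w/(2\tE)-i\rho\tD/\tE$ and $E_z/(2E)+i\rho D/E$. So (\ref{F1}) is equivalent to (\ref{F2}).

Now normalize $k'\cdot\ell=h'\cdot\tl=1$. Then $\ell_z$ is orthogonal to $\ell$ and $k'$, so it is a multiple of $k'\times\ell$. Since $N\cdot\ell_z=-h'\cdot\ell$ and $N\cdot(k'\times\ell)=-i\rho$, the multiplier is $(h'\cdot\ell)/(i\rho)$. Treating $\tl_w$ in the same way, we get
\[
k''\cdot\ell_z=\frac{i}{\rho}(h'\cdot\ell)\,(k'\times k'')\cdot\ell,\qquad
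h''\cdot\tl_w=-\frac{i}{\rho}(k'\cdot\tl)\,(h'\times h'')\cdot\tl.
\]
By (\ref{EE}), Equation (\ref{F1}) thus becomes
\[
E\,(k'\times k'')\cdot\ell+\tE\,(h'\times h'')\cdot\tl=0.
\]
Substituting (\ref{Ratio}) and using $N\cdot h'=\rho\rho_z$, $N\cdot k'=\rho\rho_w$, we obtain (\ref{F3}).

Finally, reparametrizations $\phi$ of $h$ and $\psi$ of $k$ multiply both sides of (\ref{F3}) by $(\phi'\psi')^4$, and multiply $I$ by $\phi'\psi'$.
\end{proof}

\begin{proposition}\label{Gauss}
Let $N=\rho\xi$ be a harmonic normal field of $x$. Where $N\neq0$, the immersion $x$ is real analytic in isothermal coordinates. Near a non-umbilical point with $\rho H\ne0$, we have $VE\tE\neq0$ and Equation (\ref{F1}) holds.
\end{proposition}
\begin{proof}
Write $w=\bar z$ and $\mu=x_{zw}\cdot N=-x_z\cdot k'=-x_w\cdot h'$. As $x_{zw}$ is normal,
\begin{equation}\label{Lin}
x_{zw}=\frac{\mu}{V}\,N=-\frac{x_z\cdot k'}{V}\,N.
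\end{equation}
This is a linear elliptic system with analytic coefficients, so $x$ is analytic. Since $N\times h'=\rho^2\,\xi\times\xi_z$ and $A^2=2HA-K$, we have
\begin{equation}\label{Hopf}
E=\rho^4\,\xi_z\cdot\xi_z=2\rho^4H\,(x_{zz}\cdot\xi),\qquad \tE=\overline{E}.
\end{equation}
Hence $V$, $E$, $\tE$ and $\mu$ are nonzero at the given point. Differentiating $\mu=-x_z\cdot k'$ gives $\mu_w=-x_z\cdot k''-\mu\rho_w/\rho$, and there is a similar formula for $\mu_z$. Because $x_z$ and $x_w$ are multiples of $\ell$ and $\tl$, these formulas read
\[
\partial_w\log(\mu\rho)=\frac{k''\cdot\ell}{k'\cdot\ell},\qquad
\partial_z\log(\mu\rho)=\frac{h''\cdot\tl}{h'\cdot\tl}.
\]
So (\ref{F1}) holds for $w=\bar z$. Both of its sides are holomorphic in $(z,w)$, so it holds identically.
\end{proof}

\begin{remark}
Equation (\ref{F1}) is the integrability condition for the Gauss map of a conformal immersion (Kenmotsu \cite{Ke}, Hoffman--Osserman \cite{HO}), written for the map $N/\rho$. For isometric immersions, the splitting $N=h+k$, the system (\ref{Lin}) and the study of poles in the variables $(z,w)$ are used by Wang \cite{Wa2}. We need no result of that paper.
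\end{remark}

\section{Existence of isothermic coordinates}

We want to examine the equations of Lemma \ref{Forms} near a zero of $V$. The given curves $h$ and $k$ need not extend as far as such a zero. The next lemma replaces them by curves that do.

By a {\em differential polynomial} we mean a polynomial, with constant complex coefficients, in the components of $h$, $k$ and their derivatives. We use the following theorem of Rosenlicht \cite{Ro}: a nowhere vanishing regular function on a product of two irreducible complex algebraic varieties is a product of functions on the two factors.

\begin{lemma}\label{Move}
Let $h,k$ be holomorphic curves defined on discs. Let $F$ and $G_1=V,G_2,\dots,G_r$ be differential polynomials with $F(h,k)\equiv0$ and $G_i(h,k)\not\equiv0$ for all $i$. Suppose that $V(h,k)$ is not the product of a function of $z$ and a function of $w$. Then there are holomorphic curves $h_1,k_1$, defined near $0$, such that
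\[
F(h_1,k_1)\equiv0,\qquad V(h_1,k_1)(0,0)=0,
\]
and no $G_i(h_1,k_1)$ vanishes identically on a line $z={\rm const}$ or $w={\rm const}$.
\end{lemma}
\begin{proof}
For each $i$ write
\begin{equation}\label{Sep}
G_i(h,k)=\sum_l p_{il}(h)\,q_{il}(k),
\end{equation}
with differential polynomials $p_{il},q_{il}$ and as few terms as possible. For fixed $i$, the functions $p_{il}(h)$ are then linearly independent, and so are the $q_{il}(k)$. Their Wronskians are differential polynomials that do not vanish identically on $h$ and $k$, respectively. Let $j$ exceed the orders of all the differential polynomials mentioned so far.

Let $\mathcal X\subset(\C^3)^{j+1}$ be the Zariski closure of the curve $(h,h',\dots,h^{(j)})$. It is irreducible, because the holomorphic functions on a disc form an integral domain. At a point $(v_0,\dots,v_j)\in\mathcal X$, consider the condition on $y\in\C^3$ that $(v_1,\dots,v_j,y)$ lie in the Zariski tangent space of $\mathcal X$. This is a system of linear equations for $y$ with polynomial coefficients. It is solvable at the jets of $h$, with $y=h^{(j+1)}$. These jets are Zariski dense, so a comparison of generic ranks shows that it has a solution $y$ that is rational on $\mathcal X$.

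Choose a smooth dense Zariski open set $\mathcal X^\circ$ on which $y$ is regular and the Wronskians have no zeros. Then $(v_1,\dots,v_j,y)$ is a holomorphic vector field on $\mathcal X^\circ$, and each of its integral curves is the $j$-jet of a holomorphic curve $h_1$. Construct $\mathcal Y^\circ$ and curves $k_1$ from $k$ in the same way.

The identities $F=0$ and (\ref{Sep}) hold on $\mathcal X^\circ\times\mathcal Y^\circ$, hence for every such pair $h_1,k_1$. Since the Wronskians have no zeros, for each $i$ the functions $q_{il}(k_1)$ are linearly independent and the functions $p_{il}(h_1)$ have no common zero. Thus $G_i(h_1,k_1)$ does not vanish identically on a line $z={\rm const}$. The same argument applies to the lines $w={\rm const}$. By Rosenlicht's theorem, $V$ has a zero on $\mathcal X^\circ\times\mathcal Y^\circ$. We take the two integral curves that start there.
\end{proof}

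\begin{theorem}\label{Iso}
Let $\rho\xi$ be a harmonic normal field of a surface in $\R^3$. Near every non-umbilical point with $\rho HK\ne0$ the surface is isothermic, that is, it has isothermal coordinates whose coordinate lines are lines of curvature.
\end{theorem}
\begin{proof}
It is enough to prove that $I\equiv0$. Indeed, by (\ref{Hopf}) this says that the argument of $x_{zz}\cdot\xi$ is harmonic, so a holomorphic change of coordinate makes $x_{zz}\cdot\xi$ real.

\smallskip
{\em Step 1: two special cases.} Suppose that $h'\cdot h'\equiv0$. Then $h'$ and $h''$ lie in $(h')^\perp$, so $h'\times h''=\gamma(z)h'$. By conjugation $k'\times k''=\tilde\gamma(w)k'$, with $\tilde\gamma(w)=\overline{\gamma(\bar w)}$. Hence
\[
P=\tP=0,\qquad \rho D\rho_z=-\gamma E,\qquad \rho\tD\rho_w=-\tilde\gamma\tE,
\]
and (\ref{F3}) becomes $\gamma\tE=-\tilde\gamma E$. If $\gamma\not\equiv0$, this gives $I\equiv0$. If $\gamma\equiv0$, then $D=\tD=0$, and $I\equiv0$ by (\ref{F2}).

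Suppose next that $V$ is a product of a function of $z$ and a function of $w$. Then so is $V_{zw}=2h'\cdot k'$. The values of $h'$ span a subspace $S\subset\C^3$, those of $k'$ span $\overline S$, and the dot product pairs $S$ with $\overline S$ nondegenerately. It follows that $\dim S\le1$. Again $D=\tD=0$ and $I\equiv0$.

\smallskip
{\em Step 2: passing to a zero of $V$.} Assume that neither special case occurs and that $I\not\equiv0$. Since $K\ne0$, the map $N$ is an immersion, so $h'\times k'$ is a nonzero imaginary vector when $w=\bar z$. Thus none of the differential polynomials
\begin{equation}\label{List}
V,\quad E,\quad\tE,\quad h'\cdot h',\quad k'\cdot k',\quad (h'\times k')\cdot(h'\times k'),\quad E^2\tE^2I
\end{equation}
vanishes identically. Equation (\ref{F3}) holds for one of the two square roots of $V$ if and only if
\[
F:=V(\tE^2P-E^2\tP)^2+\big(\tE^2D\,(N\cdot h')+E^2\tD\,(N\cdot k')\big)^2\equiv0.
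\]
Apply Lemma \ref{Move} to $F$ and the list (\ref{List}), and call the new curves $h,k$ again. They satisfy (\ref{F2}) and (\ref{F3}) for a suitable branch $\rho$. We shall show that they satisfy $I\equiv0$, which is a contradiction.

The zero set of $V$ is now a nonempty curve containing no coordinate line. After moving to a generic point of it and reparametrizing $k$, we may assume that $V$ is $(w-z)^d$ times a function without zeros, where $d\geq1$.

If $d$ is odd, continuation around the diagonal $z=w$ changes the sign of $J$ and does not change $I$. So $I\equiv0$ by (\ref{F2}). From now on $d$ is even. Then $\rho$ is holomorphic and vanishes on the diagonal.

Suppose that $N$ vanishes identically on the diagonal. Then $N=h(z)-h(w)$. As $h'\cdot h'\neq0$, the function $\rho/(w-z)$ is symmetric in $z,w$ and has no zeros. The exchange of $z$ and $w$ therefore acts by
\[
\rho\mapsto-\rho,\qquad E\leftrightarrow\tE,\qquad D\leftrightarrow-\tD .
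\]
It preserves $J$ and changes the sign of $I$, so $I\equiv0$ by (\ref{F2}).

\smallskip
{\em Step 3: the remaining case, on the diagonal.} We may now assume that $N(z,z)=2n(z)$ with $n\ne0$. Since $V,V_z,V_w$ vanish on the diagonal,
\[
n\cdot n=n\cdot h'=n\cdot k'=0.
\]
If the direction of $n$ were constant, then $h'(z)\times k'(w)$ would be a multiple of this null direction for all $z,w$. This is excluded by (\ref{List}). So, near a generic point, $n,n'$ is a basis of $n^\perp$ and $n'\cdot n'\ne0$. Reparametrize both curves by the same function so that $n'\cdot n'=1$. Then $n\cdot n''=-1$ and $n'\cdot n''=0$, and $\delta=\det(n,n',n'')$ satisfies $\delta^2=-1$. We can write
\[
h'=an'+cn,\qquad k'=\tilde an'-cn,\qquad a+\tilde a=2.
\]
Here $a\tilde a\ne0$, because $h'\cdot h'=a^2$ and $k'\cdot k'=\tilde a^2$.

On the diagonal put $\sigma=\rho_z=-\rho_w$. From $V_{zw}=2h'\cdot k'$ we get $\sigma^2=-a\tilde a$. In general,
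\[
E/V=h'\cdot h'-\rho_z^2,\qquad P=(N\cdot h')(h'\cdot h'')-(h'\cdot h')(N\cdot h'').
\]
So on the diagonal $E/V=2a$, $P=2a^3$ and $D=2a^2\delta$, and the same formulas hold with tildes. Dividing (\ref{F3}) by $V^2$ and restricting to the diagonal, we find
\[
8a^2\tilde a^2(ia-\delta\sigma)=8a^2\tilde a^2(i\tilde a-\delta\sigma).
\]
Therefore $a=\tilde a=1$, and $\eta:=\delta\sigma=\pm1$.

\smallskip
{\em Step 4: the remaining case, near the diagonal.} We now have $h'\cdot h'=k'\cdot k'=1$. With $Q=n''\cdot n''$,
\[
h''\cdot h''=Q+c^2-2c',\qquad k''\cdot k''=Q+c^2+2c'.
\]
Put $u=\rho_z^2$ and $y=(h''\cdot h'')V$, and likewise $\tilde u=\rho_w^2$ and $\tilde y=(k''\cdot k'')V$. Then
\[
E=V(1-u),\qquad P=1-\tfrac12V_{zz},\qquad D^2=y(1-u)-P^2,
\]
the last formula being the Gram determinant of $N,h',h''$. The corresponding formulas hold with tildes. On the diagonal, $(u,P,y)$ and $(\tilde u,\tP,\tilde y)$ both equal $(-1,2,0)$, and $D\rho_z=-\tD\rho_w=2\eta$. So (\ref{F3}) reads
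\begin{equation}\label{Psi}
\Psi(u,P,y)=\Psi(\tilde u,\tP,\tilde y),\qquad
\Psi=\frac{iP-\eta\sqrt{u\,(y(1-u)-P^2)}}{(1-u)^2},
\end{equation}
where the root equals $2$ at $(-1,2,0)$. The function $\Psi$ is holomorphic near this point, and there
\begin{equation}\label{dPsi}
4\,{\rm d}\Psi=(2i-\eta)\,{\rm d}u+(i-\eta)\,{\rm d}P+\tfrac12\eta\,{\rm d}y.
\end{equation}

Use the coordinates $m=(z+w)/2$ and $t=w-z$, so that $\partial_z\partial_w=\frac14\partial_m^2-\partial_t^2$. In the expansions below, $c$, $Q$ and their derivatives are evaluated at $m$. The function $G=n(z)\cdot n(w)$ is even in $t$. On the diagonal $G=0$, $G_{zw}=1$ and $G_{zzww}=Q$. Hence $G=-\frac12t^2+\frac1{24}Qt^4+O(t^6)$, and
\begin{equation}\label{hk}
\begin{aligned}
\tfrac12V_{zw}=h'\cdot k'&=G_{zw}+c(z)G_w-c(w)G_z-c(z)c(w)G\\
&=1-2ct+\tfrac12(c^2-Q)t^2+O(t^3).
\end{aligned}
\end{equation}
As $V=O(t^2)$, it follows that
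\[
V=-t^2+\tfrac23ct^3+\tfrac1{12}(Q-c^2)t^4+O(t^5).
\]
The arguments of $\Psi$ in (\ref{Psi}) differ by
\[
(u-\tilde u,\;P-\tP,\;y-\tilde y)=\Big(-\frac{V_mV_t}{2V},\;\;V_{mt},\;\;V\,(h''\cdot h''-k''\cdot k'')\Big).
\]
This vector equals $(-\frac23,\,2,\,4)\,c't^2+O(t^3)$. By (\ref{Psi}) and (\ref{dPsi}), $\frac23(i+\eta)c'=0$. So $c$ is constant. The same vector then equals $(-\frac1{12},\,\frac13,\,1)\,Q't^3+O(t^4)$, and we obtain $(\frac i6+\frac\eta4)Q'=0$. So $Q$ is constant as well.

Taking dot products with $n,n',n''$ now shows that $n'''=-Qn'$. Thus $G_{www}=-QG_w$, with $(G,G_w,G_{ww})=(0,0,-1)$ on the diagonal, and $G$ depends only on $t$. By (\ref{hk}), so does $V_{zw}$. Then $(V_m)_{zw}=0$ and $V_m=O(t^2)$, which forces $V_m=0$. Consequently
\[
E=V-\tfrac14V_z^2=V-\tfrac14V_w^2=\tE,
\]
and $I\equiv0$. This contradiction proves the theorem.
\end{proof}

\section{The three families of surfaces}

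We list three families of surfaces, each with a function $\rho$. In every case $(s,t)$ are isothermal coordinates along the lines of curvature.

\smallskip
{\bf (I) Cylinders.} Let $\nu\in\R$, and let $X(s)>0$ and $Y(t)\not\equiv0$ solve
\[
X''+\nu X=X^{-3},\qquad Y''=\nu Y.
\]
Take the cylinder over the plane curve with arclength $s$ and curvature $X^{-2}$, with $t$ the arclength along the rulings. Put $\rho=XY$.

\smallskip
{\bf (II) Surfaces of revolution.} Let $\alpha=a_1e^s+a_2e^{-s}\not\equiv0$ and $\beta=b_1s+b_2$, with real coefficients. On an interval where $\rho=\sqrt{\alpha^2+\beta^2}$ is positive, take
\[
x=(r\cos t,\;r\sin t,\;\zeta),\qquad r=\exp\int\frac{\beta}{\rho}\,{\rm d}s,\qquad \zeta=-\int\frac{r\alpha}{\rho}\,{\rm d}s.
\]

\smallskip
{\bf (III) The elliptic family.} Let $0<a<b$ and $\epsilon=\pm1$, and put
\[
X=\sqrt{b^2\cosh^2s-a^2\sinh^2s},\qquad Y=\sqrt{b^2\cos^2t+a^2\sin^2t}.
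\]
On a simply connected domain where $X>Y$, take the surface with
\begin{equation}\label{III}
\begin{gathered}
g=\frac{X-\epsilon Y}{X+\epsilon Y}\,({\rm d}s^2+{\rm d}t^2),\\
\kappa_1=\frac{ab\,(X+\epsilon Y)}{X^2Y},\qquad \kappa_2=\frac{\epsilon ab\,(X+\epsilon Y)}{XY^2},
\end{gathered}
\end{equation}
where $\kappa_1,\kappa_2$ belong to the directions $\partial_s,\partial_t$. Put $\rho=XY$. The existence of this surface is part of the next theorem.

\begin{theorem}\label{Main}
On each surface in {\rm(I)--(III)}, the field $\rho\xi$ is harmonic. Hence, where $\rho H\ne0$, the immersion is proper biharmonic for $\bar g=\lambda^{-2}g$ with
\begin{equation}\label{Factor}
\lambda^2=C\,|\rho/H|,\qquad C>0\ \text{constant}.
\end{equation}
Conversely, let $x:(M^2,\bar g)\longrightarrow\R^3$ be a proper biharmonic conformal immersion. Then every point of a dense open subset of $M$ has a neighborhood on which $x$ is, up to a similarity of $\R^3$, part of a surface in {\rm(I)--(III)}, and $\lambda$ is given by (\ref{Factor}).
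\end{theorem}
\begin{proof}
We begin with the converse. Write $\tau=\rho\xi$, so that $\lambda^2=\rho/(2H)$. As $\tau$ is harmonic and not identically zero, $\rho H\neq0$ on a dense open set, to which we restrict. It is enough to determine $\rho$ up to a constant factor, so we may assume $\rho>0$ with either choice of $\xi$.

No open subset is totally umbilical. Otherwise $H$ would be a nonzero constant there, and (\ref{HN}) would give first $\grad\rho=0$ and then $A=0$. We may therefore work on a small open set without umbilics, on which either $K\equiv0$ or $K$ has no zeros.

Suppose that $K\equiv0$, say $\kappa_2=0$ and $\kappa_1>0$. By the second equation of (\ref{HN}), $\kappa_1$ is constant along the rulings. The Codazzi equations then show that the principal frame is parallel, so the surface is a cylinder. Write $\kappa_1=X(s)^{-2}$. The second equation of (\ref{HN}) now gives $\rho=X(s)Y(t)$, and the first becomes $X''/X+Y''/Y=X^{-4}$. This is family (I).

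Suppose that $K\ne0$. By Theorem \ref{Iso} there are curvature line coordinates with $g=e^{2\omega}({\rm d}s^2+{\rm d}t^2)$. Put $p=\kappa_1e^\omega$, $q=\kappa_2e^\omega$ and $u=\log\rho$. The Codazzi and Gauss equations are
\begin{equation}\label{GC}
p_t=q\omega_t,\qquad q_s=p\omega_s,\qquad \omega_{ss}+\omega_{tt}=-pq.
\end{equation}
In view of these, (\ref{HN}) is equivalent to
\begin{equation}\label{HN2}
p_s+2pu_s=q\omega_s,\quad q_t+2qu_t=p\omega_t,\quad \rho_{ss}+\rho_{tt}=(p^2+q^2)\rho.
\end{equation}
The relations $p_{st}=p_{ts}$ and $q_{st}=q_{ts}$ give
\[
pu_{st}+q(u_s\omega_t+u_t\omega_s)=0,\qquad qu_{st}+p(u_s\omega_t+u_t\omega_s)=0.
\]
Since $p^2\ne q^2$, we conclude that
\begin{equation}\label{Split}
\rho=X(s)Y(t)\quad\text{with } X,Y>0,\qquad u_s\omega_t+u_t\omega_s=0.
\end{equation}
By (\ref{HN2}), $\rho$ is not constant on any open set. Up to exchanging $s$ and $t$, two cases remain on a dense open set.

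\smallskip
{\em Case 1: $X'\neq0$ and $Y'\equiv0$.} Then $\omega_t=0$ by (\ref{Split}), and so $p_t=q_t=0$. Translation in $t$ is therefore induced by a one-parameter group of rigid motions. In the oriented principal frame $e_1,e_2,\xi$, its angular velocity is $qe_1+\omega_s\xi$. This vector is nonzero and orthogonal to $x_t$, so the group consists of rotations. After multiplying $(s,t)$ by a constant we have
\[
x=(r\cos t,\,r\sin t,\,\zeta),\qquad \rho\xi=(\alpha\cos t,\,\alpha\sin t,\,\beta),
\]
where $r>0$, $\zeta$, $\alpha$, $\beta$ are functions of $s$. The field is harmonic exactly when $\alpha''=\alpha$ and $\beta''=0$. The coordinates are isothermal and the field is normal exactly when $(r',\zeta')=\pm r(\beta,-\alpha)/\rho$. The sign is absorbed by reversing $\xi$. This is family (II).

\smallskip
{\em Case 2: $X'Y'\ne0$.} We use $U=\log X$ and $W=\log Y$ as coordinates. By (\ref{Split}), $\omega$ is a function of $\theta=U-W$. Denote ${\rm d}/{\rm d}\theta$ by a dot. The first order equations in (\ref{GC}) and (\ref{HN2}) become
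\[
p_U+2p=-p_W=q\dot\omega,\qquad q_W+2q=-q_U=-p\dot\omega.
\]
They say that $\phi=XYp$ and $\psi=XYq$ depend only on $\theta$, and that
\begin{equation}\label{ODE}
\dot\phi+\phi=\psi\dot\omega,\qquad \dot\psi-\psi=\phi\dot\omega.
\end{equation}
With $S=\phi^2+\psi^2$, the last equation of (\ref{HN2}) is
\begin{equation}\label{Nor}
X''/X+Y''/Y=e^{-2U-2W}S(\theta).
\end{equation}
Applying $\partial_U\partial_W$ gives $\ddot S=4S$, so $S=c_1e^{-2\theta}+c_2e^{2\theta}$. By (\ref{ODE}), the derivative of $\phi^2-\psi^2$ is $-2S$. Hence, for a constant $c_0$,
\begin{equation}\label{Sol}
\phi^2=c_0+c_1e^{-2\theta},\qquad \psi^2=c_2e^{2\theta}-c_0,\qquad \dot\omega=\frac{c_0}{\phi\psi}.
\end{equation}
Here $c_0\ne0$, because $K\neq0$. Separating the variables in (\ref{Nor}) and integrating once, we obtain constants $\nu,\nu_1,\nu_2$ with
\begin{equation}\label{UW}
U'^2=\nu+\nu_1X^{-2}-c_1X^{-4},\qquad W'^2=-\nu+\nu_2Y^{-2}-c_2Y^{-4}.
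\end{equation}

It remains to impose the Gauss equation
\[
\ddot\omega\,(U'^2+W'^2)+\dot\omega\,(U''-W'')=-\phi\psi\,X^{-2}Y^{-2}.
\]
After substitution of (\ref{UW}), it splits into parts that are homogeneous of degrees $-2$ and $-4$ in $(X,Y)$. These are
\begin{equation}\label{Two}
\frac{\rm d}{{\rm d}\theta}\big[(\nu_1e^{-\theta}+\nu_2e^{\theta})\,\dot\omega\big]=0,\qquad
\frac{\rm d}{{\rm d}\theta}(S\dot\omega)=\phi\psi.
\end{equation}
Put $T=c_2e^{2\theta}-c_1e^{-2\theta}$. Then
\[
\dot S=2T,\quad \dot T=2S,\quad S^2=T^2+4c_1c_2,\quad \phi^2\psi^2=c_1c_2-c_0^2+c_0T.
\]
The second equation of (\ref{Two}) therefore amounts to
\[
0=\phi^4\psi^4-2c_0T\phi^2\psi^2+c_0^2S^2=(c_1c_2+c_0^2)^2.
\]
Thus $\psi^2=(c_2/c_0)e^{2\theta}\phi^2$, and $c_2/c_0>0$. Exchanging $s$ and $t$ changes the sign of $c_0$, so we may assume $c_0>0$. Multiplying $X$ and dividing $Y$ by a positive constant, we arrange that $c_2=c_0=-c_1$. Now (\ref{Sol}) gives $X>Y$ and $\dot\omega=\epsilon/(2\sinh\theta)$, where $\epsilon$ is the sign of $K$. After a homothety of $\R^3$,
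\[
e^{2\omega}=\frac{X-\epsilon Y}{X+\epsilon Y}.
\]
The first equation of (\ref{Two}) is now equivalent to $\nu_2=-\nu_1$, and (\ref{UW}) becomes
\[
(XX')^2=R(X^2),\qquad (YY')^2=-R(Y^2),\qquad R(v)=\nu v^2+\nu_1v+c_0.
\]
The polynomial $R$ is positive at $0$, negative at $Y^2$ and positive at $X^2$. So $\nu>0$, and its roots $a^2,b^2$ satisfy $0<a<Y<b<X$. Multiplying $(s,t)$ by a constant makes $\nu=1$ and $c_0=a^2b^2$. Up to translations of $s$ and $t$, the solutions $X,Y$ are those in (III). Choosing $\xi$ so that $p>0$, we read off (\ref{III}) from (\ref{Sol}).

\smallskip
We finally prove the first statement. For (I) and (II), the conditions found above are equivalent to the harmonicity of $\rho\xi$. The data (III) satisfy (\ref{Sol}) and (\ref{UW}) with
\[
c_0=c_2=-c_1=a^2b^2,\qquad \nu=1,\qquad \nu_2=-\nu_1=a^2+b^2.
\]
So they satisfy (\ref{ODE}), (\ref{Nor}) and (\ref{Two}). Hence (\ref{GC}) and (\ref{HN2}) hold where $X'Y'\ne0$, and by continuity wherever $X>Y$. Bonnet's theorem provides the surface, and Proposition \ref{Basic} finishes the proof.
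\end{proof}

\begin{remark}
Family (I) is that of Wang and Qin \cite{WQ}, and it contains the circular cylinders of \cite{Ou1}. Family (II) solves by quadratures the problem for rotational surfaces considered in \cite{Ou4}. Family (III) appears to be new. With $f=\lambda^2$, Theorem \ref{Main} is also the classification of the non-minimal $f$-biharmonic surfaces in $\R^3$.
\end{remark}

\begin{example}\label{Convex}
For $\epsilon=1$, the surface (III) extends to a complete strictly convex surface with exactly two umbilics. The whole of this surface admits a proper biharmonic conformal immersion.
\end{example}

To verify this, put $c=\sqrt{b^2-a^2}$ and $Z=u+iv=c\cosh(s+it)$. Then
\begin{gather*}
X^2+Y^2=|Z|^2+a^2+b^2,\qquad X^2-Y^2=|Z^2-c^2|,\\
\rho^2=X^2Y^2=b^2u^2+a^2v^2+a^2b^2.
\end{gather*}
So $\rho$ and $X+Y$ are smooth positive functions on the whole $Z$-plane. The two fundamental forms are
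\[
g=\frac{|{\rm d}Z|^2}{(X+Y)^2},\qquad
{\rm II}=\frac{ab}{2\rho^2}\Big(|{\rm d}Z|^2-\frac{{\rm Re}\,\big((\bar Z^2-c^2)\,{\rm d}Z^2\big)}{(X+Y)^2}\Big).
\]
They are smooth on the plane, so Bonnet's theorem gives a surface defined on all of it. The metric $g$ is complete, since $X+Y$ grows linearly in $|Z|$. Both principal curvatures are positive, and they agree only at $Z=\pm c$. In particular this noncompact surface is not rotational. The factor (\ref{Factor}) is a constant multiple of $\rho^3/(X+Y)^2$, which is smooth and positive everywhere.

\section{Conformal immersions of complete surfaces}

Example \ref{Convex} shows that the induced metric $g$ of a proper biharmonic conformal immersion can be complete. The metric $\bar g$ of the domain never is.

\begin{theorem}\label{Complete}
Every biharmonic conformal immersion of a complete Riemannian surface $(M^2,\bar g)$ into $\R^3$ is harmonic.
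\end{theorem}
\begin{proof}
Suppose that $x$ is proper biharmonic. By Proposition \ref{Gauss}, $x$ is analytic on $M'=\{\tau\ne0\}$. So is $\bar g$, because $\tau=2\lambda^2H\xi$. By Theorem \ref{Main}, some open subset of $M'$ coincides with part of one of the models (I)--(III), after a similarity. Let $\Omega$ be the corresponding component of the set in the $(s,t)$-plane where the data of the model are defined and $\rho H\neq0$. Denote by $\bar g_0$, $\lambda_0$ and $|\tau_0|={\rm const}\cdot|\rho|$ the domain metric, the conformal factor and the length of the tension field of the model. We have an analytic isometry $\Phi$ from a neighborhood of a point $o\in\Omega$ into $M'$, with
\begin{equation}\label{Pull}
\lambda\circ\Phi=\lambda_0,\qquad |\tau|\circ\Phi=|\tau_0|.
\end{equation}

Let $\gamma:[0,1)\longrightarrow\Omega$ be a curve of finite $\bar g_0$-length starting at $o$. Let $[0,T)$ be the largest interval along which $\Phi$ continues analytically as a local isometry into $M'$. The identities (\ref{Pull}) persist under this continuation. By completeness, $\Phi(\gamma(\sigma))$ converges to a point $p\in M$ as $\sigma\to T$. If $T<1$, then $p\in M'$ by (\ref{Pull}). For $\sigma$ near $T$, the analytic map $\exp_{\Phi(\gamma(\sigma))}\circ\,{\rm d}\Phi\circ\exp_{\gamma(\sigma)}^{-1}$ then extends $\Phi$ to a ball whose radius does not depend on $\sigma$. This contradicts the choice of $T$. Hence $T=1$, and along $\gamma$
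\begin{equation}\label{Lim}
|\rho|\ \text{has a finite limit and}\ \lambda_0\ \text{has a finite positive limit}.
\end{equation}
In each family we now find a curve of finite length that violates (\ref{Lim}). We omit constant factors.

\smallskip
In (I) we may assume $Y>0$ on $\Omega$. Then $\lambda_0^2=X^3Y$ and $\bar g_0=({\rm d}s^2+{\rm d}t^2)/(X^3Y)$. If $Y$ has a zero, it is simple, and a $t$-line reaches a zero in finite length with $\lambda_0\to0$. If $Y$ is nonconstant and has no zero, it grows exponentially at one end. The $t$-line towards that end has finite length, and $\rho\to\infty$. If $Y$ is constant, then $\nu=0$ and $X^2$ is a polynomial of degree two. An $s$-line then has finite length, and $\rho\to\infty$.

In (II) write $(\alpha,\beta)=\rho\,(\cos\vartheta,\sin\vartheta)$. Then $2H=(\vartheta'-\cos\vartheta)/r$, so
\[
\lambda_0^2=\frac{r\rho}{|\vartheta'-\cos\vartheta|},\qquad
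\bar g_0=\frac{r\,|\vartheta'-\cos\vartheta|}{\rho}\,({\rm d}s^2+{\rm d}t^2).
\]
The function $\alpha$ has at most one zero, and if it has one then $|\alpha|$ grows exponentially at both ends. So we can follow an $s$-line from $o$ towards an end where $|\alpha|$ grows exponentially, without meeting a zero of $\rho$. If we meet a zero of $H$, we do so in finite length and $\lambda_0\to\infty$. Otherwise, $\beta/\rho$ decays exponentially along this line, so $r$ is bounded. So is $\vartheta'=(\alpha\beta'-\alpha'\beta)/\rho^2$. The line therefore has finite length, and $\rho\to\infty$.

In (III) we have $2H=\epsilon ab\,(X+\epsilon Y)^2/(XY)^2$, so
\[
\bar g_0=\frac{X^2-Y^2}{X^3Y^3}\,({\rm d}s^2+{\rm d}t^2).
\]
Along an $s$-line on which $|s|$ increases to infinity, $X$ grows exponentially. This line has finite length, and $\rho\to\infty$.

Each case contradicts (\ref{Lim}), so $x$ is harmonic.
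\end{proof}

\end{document}
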